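\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\U{U_q(\mathfrak{g})}
\def\Us{U_q(\widehat{\mathfrak{sl}}_2)}
\def\inv{\mathrm{inv}}
\def\ev{\mathrm{ev}}
\def\coev{\mathrm{coev}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}

\title{Finite-Dimensional Modules for the Quantum Affine Algebra $\U$ and its Positive Part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the finite-dimensional irreducible modules for the positive part $U^+$ of any quantum affine algebra $\U$ in terms of those for $\U$. We then obtain a structure theorem for all finite-dimensional modules, valid for the Borel subalgebra in every affine type and for $U^+$ in every affine type except $A_1^{(1)}$.
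\end{abstract}

\section{Introduction}

A finite-dimensional module for a quantum affine algebra $\U$ is determined by a surprisingly small part of the action. Let $E_i,F_i,K_i^{\pm1}$ be the Chevalley generators. The $E_i$ and $K_i^{\pm1}$ generate the Borel subalgebra $U^{\ge0}$, and the $E_i$ alone generate the positive part $U^+$. A finite-dimensional $U^+$-module is nothing more than a family of matrices $e_1,\dots,e_n$ satisfying the $q$-Serre relations. In this paper we recover an action of $\U$ from such a family.

Suppose that $q$ is not a root of unity. Benkart and Terwilliger \cite{bt}, for $\Us$, and Bowman \cite{bowman}, for all affine types, proved the following in characteristic $0$.
\begin{enumerate}
\item After the $K_i$ are rescaled, a finite-dimensional irreducible $U^{\ge0}$-module has a unique extension to $\U$.
\item A finite-dimensional irreducible $\U$-module stays irreducible over $U^{\ge0}$.
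\end{enumerate}
The second statement also appears in \cite[Prop.~2.7]{cg} and \cite[Prop.~3.5]{hj}. For untwisted types, Appel and Vlaar \cite[\S6]{av} proved it with $U^+$ in place of $U^{\ge0}$, together with a generic version for deformations of $U^+$. Less is known about the first statement once the $K_i$ or irreducibility are given up, and the results we know of concern $\Us$. Ito and Terwilliger \cite{it} classified the irreducible $U^+$-modules on which neither generator is nilpotent. Funk-Neubauer \cite{fn} replaced irreducibility by a bijectivity condition on powers of the generators.

We give up both the $K_i$ and irreducibility, and we allow any characteristic. Theorem \ref{thm:irr} says that on a finite-dimensional irreducible $U^+$-module of any affine type we have $e_i=E_i+c_iK_i$, for unique scalars $c_i$ and a unique action of $\U$ of type~1. Our main result is Theorem \ref{thm:all}. Outside type $A_1^{(1)}$, it says that on \emph{every} finite-dimensional $U^+$-module there is a unique decomposition
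\[
e_i=E_i+K_ix_i,
\]
in which the $x_i$ commute with a type~1 action of $\U$ and are simultaneously triangularizable. In type $A_1^{(1)}$ this holds if no composition factor has both generators invertible, and without that condition it can fail. For $U^{\ge0}$ there is no exception (Theorem \ref{thm:borel}), and Bowman's theorem is the irreducible case.

The proof has two parts. We first construct the $K_i$ from split decompositions, a device from the theory of tridiagonal pairs \cite{itt} that is also used in \cite{bt,bowman,it}. A split decomposition is made from two filtrations, while we have $n$ of them, one for each generator. For a nilpotent generator we take Deligne's monodromy filtration \cite[\S1.6]{deligne}, and we merge $n-1$ filtrations into one by convolution, as in Steenbrink and Zucker \cite{sz}. We then pass from irreducible to arbitrary modules by a vanishing result for extensions.

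\section{The algebras $\U$ and $U^+$}

Let $\F$ be an algebraically closed field of any characteristic, and let $q\in\F^\times$ be of infinite order. \emph{All modules in this paper are finite-dimensional.}

Let $A$ be an indecomposable generalized Cartan matrix of affine type, twisted or untwisted, indexed by $I=\{1,\dots,n\}$. Choose coprime positive integers $s_i$ with $s_iA_{ij}=s_jA_{ji}$ and put $q_i=q^{s_i}$. Call $i,j$ \emph{adjacent} if $i\ne j$ and $A_{ij}\neq0$. Call $J\subseteq I$ \emph{independent} if no two of its elements are adjacent. We use two facts from \cite[Ch.~4]{kac}. There are coprime positive integers $u_i$ with
\begin{equation}\label{eq:null}
\sum_{i\in I}u_iA_{ij}=0\qquad(j\in I).
\end{equation}
Also, if $i,j$ are adjacent and $A_{ij},A_{ji}$ are both even, then $A$ has type $A_1^{(1)}$, that is, $n=2$ and $A_{12}=A_{21}=-2$.

Write $L_x$ and $R_x$ for left and right multiplication by $x$. For $i\ne j$ put
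\begin{equation}\label{eq:serre}
S_{ij}(x,y)=\prod_{t=0}^{-A_{ij}}\bigl(L_x-q_i^{A_{ij}+2t}R_x\bigr)\,y .
\end{equation}
By the $q$-binomial theorem this is the usual $q$-Serre polynomial.

\begin{definition}
The $\F$-algebra $\U$ is generated by elements $E_i,F_i$ and commuting invertible elements $K_i$ $(i\in I)$, subject to
\begin{enumerate}
\item[(R1)] $K_iE_jK_i^{-1}=q_i^{A_{ij}}E_j$ and $K_iF_jK_i^{-1}=q_i^{-A_{ij}}F_j$,
\item[(R2)] $E_iF_j-F_jE_i=\delta_{ij}(K_i-K_i^{-1})/(q_i-q_i^{-1})$,
\item[(R3)] $S_{ij}(E_i,E_j)=S_{ij}(F_i,F_j)=0$ for $i\neq j$.
\end{enumerate}
The algebra $U^+$ has generators $e_i$ $(i\in I)$ and relations $S_{ij}(e_i,e_j)=0$ for $i\ne j$. The algebra $U^{\ge0}$ is obtained from $U^+$ by adjoining commuting invertible elements $k_i$ with $k_ie_jk_i^{-1}=q_i^{A_{ij}}e_j$.
\end{definition}

For a $\U$-module $V$ and $\lambda\in\Z^n$, the \emph{weight space} $V_\lambda$ is the subspace on which each $K_i$ acts as $q_i^{\lambda_i}$. We say that $V$ has \emph{type 1} if it is the sum of its weight spaces. Let $\alpha_j\in\Z^n$ be the $j$th column of $A$, so that $E_jV_\lambda\subseteq V_{\lambda+\alpha_j}$.

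\begin{definition}
The \emph{support} of $c\in\F^n$ is $\{i\mid c_i\ne0\}$. We call $c$ \emph{admissible} if $c_ic_j=0$ whenever $A_{ij}$ is odd.
\end{definition}

By (\ref{eq:serre}), $c$ is admissible exactly when $e_i\mapsto c_i$ defines a one-dimensional $U^+$-module, which we denote by $\F_c$. In type $A_1^{(1)}$ every $c$ is admissible. In the other types, $c$ is admissible exactly when its support is independent. If $V$ is a $\U$-module and $c$ is admissible, then $e_i\mapsto E_i+c_iK_i$ makes $V$ a $U^+$-module (Lemma \ref{lem:cop}), which we denote by $V[c]$.

Our first two theorems concern irreducible modules.

\begin{theorem}\label{thm:irr}
Let $M$ be an irreducible $U^+$-module. There is exactly one way to choose $c\in\F^n$ and a $\U$-module structure of type 1 on $M$ so that $e_i$ acts as $E_i+c_iK_i$ for all $i\in I$. This $\U$-module is irreducible, and $c$ is admissible.
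\end{theorem}

\begin{theorem}\label{thm:res}
Let $V$ be an irreducible $\U$-module of type 1, and let $c\in\F^n$ have independent support. Then $V[c]$ is an irreducible $U^+$-module.
\end{theorem}

\begin{remark}
Outside type $A_1^{(1)}$, the map $(V,c)\mapsto V[c]$ is therefore a bijection between
\begin{enumerate}
\item the set of all $(V,c)$, where $V$ is an isomorphism class of irreducible $\U$-modules of type 1 and $c$ is admissible;
\item the set of isomorphism classes of irreducible $U^+$-modules.
\end{enumerate}
In type $A_1^{(1)}$ one must discard those $(V,c)$ with $c_1c_2\ne0$ for which $V[c]$ is reducible. In characteristic $0$ these are known. By \cite[Thms.~1.6, 1.7]{it} and a rescaling of the generators, they are the $(V,c)$ for which the Drinfeld polynomial of $V$, normalized as in \cite[Def.~4.2]{it}, vanishes at $q^{-1}(q-q^{-1})^{-2}(c_1c_2)^{-1}$. In all types, $c=0$ gives exactly the irreducible modules on which every $e_i$ is nilpotent.
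\end{remark}

\begin{definition}
A module is \emph{triangular} if all its composition factors have dimension one. A $U^+$-module is \emph{regular} if it has no composition factor on which $e_i$ and $e_j$ are both invertible for some adjacent $i,j$.
\end{definition}

By Lemma \ref{lem:eigen} below, every $U^+$-module is regular unless $A$ has type $A_1^{(1)}$.

\begin{theorem}\label{thm:all}
Let $M$ be a regular $U^+$-module. There is a unique $\U$-module structure of type 1 on $M$ for which the operators $x_i$ defined by
\begin{equation}\label{eq:main}
e_i=E_i+K_ix_i\qquad(i\in I)
\end{equation}
commute with $\U$ and are simultaneously triangularizable. The $x_i$ satisfy the relations of $U^+$. Moreover, (\ref{eq:main}) gives an equivalence between
\begin{enumerate}
\item[(i)] the category of $\U\otimes U^+$-modules that have type 1 over $\U$ and are triangular and regular over $U^+$;
\item[(ii)] the category of regular $U^+$-modules.
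\end{enumerate}
\end{theorem}

Remark \ref{rem:sharp} shows that the word ``regular'' cannot be deleted.

\section{Preliminaries}

We begin with the standard identity behind the coproduct of $\U$.

\begin{lemma}\label{lem:cop}
In any $\F$-algebra, let $K_i$ $(i\in I)$ be commuting invertible elements and suppose $K_iE_jK_i^{-1}=q_i^{A_{ij}}E_j$. Let $x_1,\dots,x_n$ commute with all $E_i$ and $K_i$. Then for $i\ne j$,
\[
S_{ij}(E_i+K_ix_i,\;E_j+K_jx_j)=S_{ij}(E_i,E_j)+K_i^{1-A_{ij}}K_j\,S_{ij}(x_i,x_j).
\]
\end{lemma}

\begin{proof}
Put $y=K_ix_i$ and $p_t=q_i^{A_{ij}+2t}$. The operator $L_y-p_tR_y$ kills every word with $t$ letters $E_i$ and one letter $E_j$. Applying the factors of (\ref{eq:serre}) in the order $t=0,1,\dots$ gives $S_{ij}(E_i+y,E_j)=S_{ij}(E_i,E_j)$. Likewise $L_{E_i}-p_t^{-1}R_{E_i}$ kills every word with $t$ letters $y$ and one letter $K_jx_j$. Applying the factors in the opposite order gives $S_{ij}(E_i+y,K_jx_j)=S_{ij}(y,K_jx_j)$. Add the two equations.
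\end{proof}

We use the Hopf algebra structure on $\U$ with
\[
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\quad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\quad \Delta K_i=K_i\otimes K_i.
\]
If $V$ is a $\U$-module and $N$ is a $U^+$-module, then by Lemma \ref{lem:cop} the operators $E_i\otimes1+K_i\otimes e_i$ make $V\otimes N$ a $U^+$-module. In particular $V[c]=V\otimes\F_c$.

Next let $p\in\F^\times$ have infinite order. Let $M=\bigoplus_{a\in\Z}M_a$ be a finite-dimensional graded space, let $K$ act on $M_a$ as $p^a$, and let $E$ be an operator of degree $2$. A \emph{string} is a subspace with a basis $v,Ev,\dots,E^rv$, where $v$ is homogeneous and $E^{r+1}v=0$. Its \emph{center} is $\deg v+r$. By the graded Jordan normal form, $M$ is a direct sum of strings. We call $(M,E)$ \emph{balanced} if these all have center $0$. Equivalently, $E^a:M_{-a}\to M_a$ is bijective for all $a>0$.

By \cite[Thms.~2.6, 2.9]{jantzen}, a $U_p(\mathfrak{sl}_2)$-module on which $K$ acts in this way is completely reducible. The irreducible ones are strings of center $0$, one of each positive dimension, and $F$ acts on each as a single Jordan block. Hence such a module is balanced and equals $\im E\oplus\ker F$. A vector $v$ of degree $-r\le0$ in it satisfies $E^{r+1}v=0$ if and only if $Fv=0$. In particular, every string of center $0$ in it is $F$-invariant.

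\begin{lemma}\label{lem:sl2}
Let $(M,E)$ be balanced. For an integer $b\le0$ put $\sigma_b=\prod_{t=0}^{-b}(L_E-p^{b+2t}R_E)$.
\begin{enumerate}
\item[(i)] There is a unique operator $F$ of degree $-2$ with $EF-FE=(K-K^{-1})/(p-p^{-1})$.
\item[(ii)] If $x\in\End M$ has degree $d<b$ and $\sigma_b(x)=0$, then $x=0$.
\item[(iii)] If $x\in\End M$ has degree $b$, then $\sigma_b(x)=0$ if and only if $Fx=xF$.
\end{enumerate}
\end{lemma}

\begin{proof}
An operator $F$ as in (i) exists on each string, hence on $M$. Consider the adjoint action of $U_p(\mathfrak{sl}_2)$ on $\End M$:
\[
E\cdot x=Ex-KxK^{-1}E,\qquad F\cdot x=(Fx-xF)K,\qquad K\cdot x=KxK^{-1}.
\]
If $x$ has degree $d$, then $E^r\cdot x=\prod_{t=0}^{r-1}(L_E-p^{d+2t}R_E)x$. For $d=b$ this gives $\sigma_b(x)=E^{1-b}\cdot x$, and (iii) follows.

For (ii), choose $z$ with $z^2=p^{b-d}$ and let $g$ act on $M_a$ as $z^a$. Then $gE=p^{b-d}Eg$, so $E^{1-b}\cdot(xg)=\sigma_b(x)g=0$. Since $1-b\le-d$ and $E^{-d}$ is injective in degree $d$, we get $x=0$. The uniqueness in (i) is the case $b=0$, $d=-2$ of (ii).
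\end{proof}

On a $\Z^n$-graded space, the \emph{$i$-grading} is the grading by the $i$th coordinate. For $\Us$ the next lemma is due to Funk-Neubauer \cite{fn}.

\begin{lemma}\label{lem:extend}
Let $M=\bigoplus_{\lambda\in\Z^n}M_\lambda$ be a $U^+$-module in which each $e_j$ has degree $\alpha_j$. Suppose that $(M,e_i)$ is balanced for the $i$-grading, for every $i$. Then $M$ has a unique $\U$-module structure with $E_i=e_i$ and weight spaces $M_\lambda$.
\end{lemma}

\begin{proof}
The $K_i$ are prescribed, and $F_i$ must be the operator of Lemma \ref{lem:sl2}(i) with $p=q_i$. The operator $q_j^{A_{ji}}K_jF_iK_j^{-1}$ has the properties that characterize $F_i$, so (R1) holds. For $i\ne j$, Lemma \ref{lem:sl2}(iii) turns $S_{ij}(E_i,E_j)=0$ into $F_iE_j=E_jF_i$, so (R2) holds. Finally, $(M,F_i)$ is balanced for the negative of the $i$-grading, and the corresponding operator of degree $-2$ is $E_i$. In this grading $F_j$ has degree $A_{ij}$, and it commutes with $E_i$. So $S_{ij}(F_i,F_j)=0$ by Lemma \ref{lem:sl2}(iii).
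\end{proof}

The \emph{level} of $\lambda\in\Z^n$ is $\sum_iu_i\lambda_i$.

\begin{lemma}\label{lem:level}
Every weight of a $\U$-module of type 1 has level $0$.
\end{lemma}

\begin{proof}
By (\ref{eq:null}), the weight spaces of a given level $\ell$ span a submodule $V'$. It is balanced for each $i$, so its weights, counted with multiplicity, sum to $0$. Thus $\ell\dim V'=0$ in $\Z$.
\end{proof}

\section{Eigenspace decompositions and filtrations}

A $U^+$-module \emph{has support} $J\subseteq I$ if $e_i$ is invertible on it for $i\in J$ and nilpotent for $i\notin J$. This property passes to subquotients. It also passes from $N$ to $V\otimes N$ when $V$ has type 1, since $E_i\otimes1+K_i\otimes e_i$ is block triangular with nonzero multiples of $e_i$ on the diagonal.

\begin{lemma}\label{lem:fitting}
Every $U^+$-module is a direct sum of submodules $M^J$ $(J\subseteq I)$, where $M^J$ has support $J$.
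\end{lemma}

\begin{proof}
Fix $i$ and write the module as $M'\oplus M''$, with $e_i$ nilpotent on $M'$ and invertible on $M''$. For $z\in\F^\times$ the operator $L_{e_i}-zR_{e_i}$ is invertible on $\Hom(M',M'')$ and on $\Hom(M'',M')$. By (\ref{eq:serre}), the off-diagonal blocks of each $e_j$ vanish. So $M'$ and $M''$ are submodules. Repeat this for each $i$.
\end{proof}

In particular, every irreducible $U^+$-module has a support.

\begin{lemma}\label{lem:eigen}
Let $M$ be an irreducible $U^+$-module with support $J$. For $i\in J$ fix an eigenvalue $\theta_i$ of $e_i$ and put $M_i(a)=\ker(e_i-\theta_iq_i^a)$ for $a\in\Z$.
\begin{enumerate}
\item[(i)] $M=\bigoplus_aM_i(a)$, and $e_jM_i(a)\subseteq\sum_{t=0}^{-A_{ij}}M_i(a+A_{ij}+2t)$ for $j\ne i$.
\item[(ii)] $A_{ij}$ is even for all $i,j\in J$. Hence either $J$ is independent, or $A$ has type $A_1^{(1)}$ and $J=I$.
\end{enumerate}
\end{lemma}

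\begin{proof}
(i) For $v\in M_i(a)$ the Serre relation reads $\prod_t(e_i-\theta_iq_i^{a+A_{ij}+2t})e_jv=0$. The roots are distinct, which gives the inclusion. So $\sum_aM_i(a)$ is a nonzero submodule, and it equals $M$.

(ii) Grade $M$ by $\Z/2\Z$, placing $M_i(a)$ in degree $a$ modulo $2$. By (i), $e_j$ has degree $A_{ij}$ modulo $2$. Suppose $A_{ij}$ is odd and $j\in J$. The even and odd parts of the minimal polynomial $f(T)$ of $e_j$ then annihilate $e_j$ separately. As $f(0)\ne0$, it follows that $f$ is even, so $(T-\theta_j)(T+\theta_j)$ divides $f$. By (i) for $j$, the roots of $f$ are simple and lie in $\theta_jq_j^{\Z}$. Hence $-1=q_j^a$ for some $a\ne0$, contrary to the choice of $q$.
\end{proof}

For $i\in J$ we call the $\Z/2\Z$-grading in this proof the \emph{$i$-parity}.

A \emph{filtration} of $M$ is a decreasing sequence of subspaces $G=(G_a)_{a\in\Z}$ with $G_a=M$ for $a\ll0$ and $G_a=0$ for $a\gg0$. An operator $x$ \emph{has order $b$} for $G$ if $xG_a\subseteq G_{a+b}$ for all $a$; we do not require $b$ to be maximal. An operator of order $0$ \emph{preserves} $G$.

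\begin{definition}\label{def:W}
We attach a filtration $W^i$ of a $U^+$-module $M$ to $e_i$ in two situations.
\begin{enumerate}
\item[(a)] If $e_i$ is nilpotent, use a Jordan basis to grade $M$ so that $(M,e_i)$ is balanced. Let $W^i_a$ be the sum of the components of degree at least $a$.
\item[(b)] If $M$ is irreducible and $e_i$ is invertible, let $W^i_a=\sum_{b\ge a}M_i(b)$.
\end{enumerate}
\end{definition}

In (a), every balanced grading gives the same filtration, since inspection of a string shows that
\begin{equation}\label{eq:mono}
W^i_a=\sum_{r,s\ge0,\ r-s\ge a}\im e_i^{\,r}\cap\ker e_i^{\,s+1}.
\end{equation}

\begin{lemma}\label{lem:W}
The filtrations of Definition \ref{def:W} have the following properties.
\begin{enumerate}
\item[(i)] For $j\ne i$, $e_j$ has order $A_{ij}$ for $W^i$. In case (a) this also holds for $j=i$.
\item[(ii)] In case (a), every invertible $g$ with $ge_ig^{-1}\in\F^\times e_i$ preserves $W^i$. In case (b), every operator commuting with $e_i$ preserves $W^i$.
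\item[(iii)] If $M$ is irreducible with support $J$ and $j\in J$, then every $W^i_a$ is homogeneous for the $j$-parity.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In case (a), $e_i$ has degree $2$. For $j\ne i$, each homogeneous component $x$ of $e_j$ satisfies $S_{ij}(e_i,x)=0$, so those of degree less than $A_{ij}$ vanish by Lemma \ref{lem:sl2}(ii). In case (b) use Lemma \ref{lem:eigen}(i).

(ii) This is clear from (\ref{eq:mono}) and the definition.

(iii) The operator $e_i$ is homogeneous for the $j$-parity, so for $i\notin J$ we may use (\ref{eq:mono}). For $i\in J$ it is even by Lemma \ref{lem:eigen}(ii), so its eigenspaces are homogeneous.
\end{proof}

\section{Split decompositions}

In this section $M$ is a $U^+$-module for which all the $W^i$ are defined.

\begin{definition}
For a filtration $G$ and $i\in I$, define the filtration $G*W^i$ by
\[
(G*W^i)_m=\sum_{a\in\Z}G_{m-u_ia}\cap W^i_a .
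\]
For distinct $i_1,\dots,i_r\in I$ put $W[i_1,\dots,i_r]=W[i_1,\dots,i_{r-1}]*W^{i_r}$. The empty sequence gives the filtration equal to $M$ for $m\le0$ and to $0$ for $m>0$.
\end{definition}

The filtration $W[i_1,\dots,i_r]$ may depend on the order of the indices. Its terms are built from the spaces $W^i_a$ by sums and intersections. It is immediate that
\begin{equation}\label{eq:order}
\begin{gathered}
\text{if $x$ has order $b$ for $G$ and order $b'$ for $W^i$,}\\
\text{then $x$ has order $b+u_ib'$ for $G*W^i$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:split}
Let $H=G*W^i$, and suppose that $H_d=M$ and $H_{d+1}=0$ for some $d$. Put $D_a=G_{d-u_ia}\cap W^i_a$. Then $M=\bigoplus_aD_a$ and $W^i_a=\bigoplus_{b\ge a}D_b$. An operator of order $b$ for $W^i$ and order $-u_ib$ for $G$ maps $D_a$ into $D_{a+b}$.
\end{lemma}

\begin{proof}
The $D_a$ span $H_d=M$. For each $a$ we have $\sum_{b\ge a}D_b\subseteq W^i_a$ and $\sum_{b<a}D_b\subseteq G_{d+1-u_ia}$. The two spaces on the right intersect inside $H_{d+1}=0$. So the sum of the $D_a$ is direct and the first inclusion is an equality. The last assertion is clear.
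\end{proof}

We call $(D_a)_{a\in\Z}$ a \emph{split decomposition}. An invertible $e_j$ does not have order $2$ for $W^j$, and the next lemma makes up for this.

\begin{lemma}\label{lem:invertible}
Let $M$ be irreducible with support $J$, and let $j\in J$. Let $G$ be a filtration whose terms are homogeneous for the $j$-parity and for which $e_j$ has order $-2u_j$. Put $H=G*W^j$ and $H(m,a)=G_{m-u_ja}\cap W^j_a$. Then
\[
(e_j-\theta_jq_j^a)H(m,a)\subseteq H(m,a+2)+H_{m+1}.
\]
In particular, $e_j$ preserves $H$.
\end{lemma}

\begin{proof}
It is enough to treat $v\in H(m,a)$ homogeneous for the $j$-parity. If $v$ has the parity of $a$, then $v\in\sum_{t\ge0}M_j(a+2t)$, so $(e_j-\theta_jq_j^a)v\in W^j_{a+2}$. This vector also lies in $G_{m-u_ja-2u_j}$, hence in $H(m,a+2)$. If $v$ has the other parity, then $v\in H(m+u_j,a+1)$. By the first case, both $v$ and $e_jv$ then lie in $H_{m+u_j}\subseteq H_{m+1}$.
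\end{proof}

\section{The $\U$-module structure}

We first treat nilpotent generators, under a weakened irreducibility hypothesis. We then reduce the general case to this one.

\begin{proposition}\label{prop:nil}
Let $M\ne0$ be a $U^+$-module on which every $e_j$ is nilpotent. Let $\Gamma$ be a set of invertible operators with $ge_jg^{-1}\in\F^\times e_j$ for all $g\in\Gamma$, $j\in I$. Suppose that $0$ and $M$ are the only $\Gamma$-invariant submodules. Then $M$ has a $\U$-module structure of type 1 in which $E_i=e_i$ and each $K_i$ commutes with $\Gamma$.
\end{proposition}

\begin{proof}
Fix $i$, list the other indices as $i_1,\dots,i_{n-1}$, and put $G=W[i_1,\dots,i_{n-1}]$ and $H=G*W^i$. By Lemma \ref{lem:W}(i), (\ref{eq:order}) and (\ref{eq:null}), each $e_j$ has order $\sum_{l\ne i}u_lA_{lj}=-u_iA_{ij}$ for $G$ and order $0$ for $H$. By Lemma \ref{lem:W}(ii), $\Gamma$ preserves $W^i$, $G$ and $H$. So every term of $H$ is $0$ or $M$.

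Lemma \ref{lem:split} now gives a $\Gamma$-invariant grading $M=\bigoplus_aD^i_a$ in which $e_j$ has degree $A_{ij}$. It identifies $(M,e_i)$ with the associated graded space of $W^i$ and the induced operator of degree $2$. This is balanced by Definition \ref{def:W}(a).

Let $K_i$ act on $D^i_a$ as $q_i^a$. Then $K_ie_jK_i^{-1}=q_i^{A_{ij}}e_j$. So $K_i$ preserves all the filtrations $W^l$, and hence all the spaces $D^j_a$. The $K_i$ therefore commute, and Lemma \ref{lem:extend} applies to their joint eigenspaces.
\end{proof}

\begin{proposition}\label{prop:kappa}
Let $M$ be an irreducible $U^+$-module with support $J$. There are commuting invertible operators $\kappa_i$ $(i\in J)$ with the following property. Put $e'_j=e_j-\kappa_j$ for $j\in J$ and $e'_j=e_j$ otherwise. Then the $e'_j$ satisfy the relations of $U^+$, and
\begin{equation}\label{eq:kappa}
\kappa_ie'_j\kappa_i^{-1}=q_i^{A_{ij}}e'_j\qquad(i\in J,\ j\in I).
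\end{equation}
\end{proposition}

\begin{proof}
We consider the two cases of Lemma \ref{lem:eigen}(ii).

\emph{Case 1: $J$ is independent.} Fix $i\in J$. List $I$ as $i_1,\dots,i_n$, with all of $I\setminus J$ first and with $i_n=i$. Put $G^r=W[i_1,\dots,i_r]$. For $j\notin J$, the operator $e_j$ has order $-u_iA_{ij}$ for $G^{n-1}$ and preserves $G^n$, as in the previous proof.

Now let $j=i_r\in J$. All indices adjacent to $j$ precede it, so $e_j$ has order $\sum_{l\ne j}u_lA_{lj}=-2u_j$ for $G^{r-1}$. By Lemmas \ref{lem:W}(iii) and \ref{lem:invertible}, $e_j$ preserves $G^r$. For each later index $l$ we have $A_{lj}=0$, so $e_j$ preserves $W^l$. Hence $e_j$ preserves all of $G^r,\dots,G^n$.

Thus the terms of $G^n$ are submodules, and Lemma \ref{lem:split} gives a split decomposition $(D^i_a)$. For every $j\ne i$, the operator $e_j$ has degree $A_{ij}$ with respect to it. Let $\kappa_i$ act on $D^i_a$ as $\theta_iq_i^a$. By Lemma \ref{lem:invertible} with $m=d$, the operator $e_i-\kappa_i$ has degree $2$.

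The operator $\kappa_i$ preserves $W^i$ by Lemma \ref{lem:split}, and it preserves the other $W^l$ by Lemma \ref{lem:W}(ii). So it preserves each $D^j_a$ and commutes with $\kappa_j$ for $j\in J$. This proves (\ref{eq:kappa}). Finally, grade $M$ by the sum of the commuting gradings $(D^i_a)$, $i\in J$. All the $e'_j$ are homogeneous. For $j\in J$, $e'_j$ has degree $2$ while $\kappa_j$ has degree $0$. Therefore $S_{jl}(e'_j,e'_l)$ is the component of $S_{jl}(e_j,e_l)=0$ in the highest possible degree, and it vanishes.

\emph{Case 2: $A$ has type $A_1^{(1)}$ and $J=I$.} This is the situation of \cite{it}. Here $u_1=u_2=1$, and $H=W^2*W^1$ equals $W^1*W^2$. By Lemmas \ref{lem:W} and \ref{lem:invertible}, both $e_1$ and $e_2$ preserve $H$. So there is a split decomposition $D_a=W^2_{d-a}\cap W^1_a$. Let $\kappa_1,\kappa_2$ act on $D_a$ as $\theta_1q^a$ and $\theta_2q^{d-a}$. Lemma \ref{lem:invertible} gives $e'_1D_a\subseteq D_{a+2}$ and $e'_2D_a\subseteq D_{a-2}$, which proves (\ref{eq:kappa}). Since $S_{ij}(1,1)=0$ in this type, Lemma \ref{lem:cop} gives $S_{ij}(e'_i,e'_j)=S_{ij}(e_i,e_j)=0$.
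\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:irr}]
Take $\kappa_i$ and $e'_j$ from Proposition \ref{prop:kappa}. For $j\in J$ the operator $e'_j$ is conjugate to $q_j^2e'_j$, so all the $e'_j$ are nilpotent. Proposition \ref{prop:nil} applies to them with $\Gamma=\{\kappa_i\mid i\in J\}$, and gives a type 1 structure with $E_j=e'_j$. For $i\in J$, the operator $K_i^{-1}\kappa_i$ commutes with all $e'_j$ and $\kappa_j$, hence with all $e_j$. By Schur's lemma it is a scalar $c_i$. Put $c_i=0$ for $i\notin J$. Then $e_i=E_i+c_iK_i$ for all $i$. It follows that the $\U$-module is irreducible, and $c$ is admissible by Lemma \ref{lem:eigen}(ii).

For uniqueness, consider any type 1 structure and any $c$ with $e_i=E_i+c_iK_i$. The eigenvalues of $e_i$ are the $c_iq_i^a$, where $a$ runs over a finite nonempty subset of $\Z$ that is symmetric about $0$. No nontrivial translate of such a set is symmetric, so $e_i$ determines $c_i$. It also determines the space $\bigoplus_{\mu_i\ge a}M_\mu$. Indeed, this space is $W^i_a$ if $c_i=0$, and otherwise it is the sum of the eigenspaces of $e_i$ for the eigenvalues $c_iq_i^b$, $b\ge a$. By Lemma \ref{lem:level}, for $\lambda$ of level $0$ we have
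\[
M_\lambda=\bigcap_{i\in I}\ \bigoplus_{\mu_i\ge\lambda_i}M_\mu .
\]
So the $K_i$ are determined, then the $E_i$, and by Lemma \ref{lem:extend} the $F_i$.
\end{proof}

\section{The proof of Theorem \ref{thm:res}}

In this section $V$ is a $\U$-module of type 1, not necessarily irreducible.

\begin{lemma}\label{lem:sub}
A subspace $S\subseteq V$ that is invariant under all $E_i$ is a $\U$-submodule.
\end{lemma}

\begin{proof}
Let $r=\dim S>0$. Let $\omega$ span the line $\bigwedge^rS$ in the ordinary exterior power $\bigwedge^rV$, which is $\Z^n$-graded. Fix $i$ and use the $i$-grading. Let $S'$ be the span of the lowest nonzero components of the nonzero vectors of $S$. It is graded, $E_i$-invariant and of dimension $r$. Choosing a basis of $S$ whose lowest components form a basis of $S'$, we see that the lowest degree occurring in $\omega$ is
\[
\delta_i=\sum_{a>0}a\,(\dim S'_a-\dim S'_{-a}).
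\]
The map $E_i^a:S'_{-a}\to S'_a$ is injective. So $\delta_i\ge0$, with equality only if $(S',E_i)$ is balanced.

Every $\lambda\in\Z^n$ that occurs in $\omega$ therefore has nonnegative coordinates. It has level $0$ by Lemma \ref{lem:level}, so $\lambda=0$. Hence $\delta_i=0$ and $\bigwedge^rK_i$ fixes $\omega$. This gives $K_iS=S$, so $S=S'$. Thus $S$ is a sum of strings of center $0$ for $E_i$, and it is $F_i$-invariant.
\end{proof}

\begin{lemma}\label{lem:scale}
Let $J$ be independent and $t\in\F^\times$. Put $h(\lambda)=\sum_{i\in J}\lambda_i$, and let $\tau$ be the automorphism $e_l\mapsto t^{h(\alpha_l)}e_l$ of $U^+$. If $c$ has support in $J$, then $V[t^2c]$ is isomorphic to the twist of $V[c]$ by $\tau$.
\end{lemma}

\begin{proof}
Let $g$ act on $V_\lambda$ as $t^{h(\lambda)}$. We have $h(\alpha_l)=2$ whenever $c_l\ne0$. Hence $g(E_l+t^2c_lK_l)g^{-1}=t^{h(\alpha_l)}(E_l+c_lK_l)$ for all $l$.
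\end{proof}

The next proof deforms from $c=0$, in the spirit of \cite[\S6]{av}. Lemma \ref{lem:scale} turns the generic conclusion into one for every $c$.

\begin{proposition}\label{prop:image}
If $c$ has independent support, then the operators $E_i+c_iK_i$ generate the image of $\U$ in $\End V$.
\end{proposition}

\begin{proof}
Let $R$ be this image and $R_c\subseteq R$ the unital subalgebra generated by the $E_i+c_iK_i$. As a $\U$-module under left multiplication, $R$ has type 1. Its subspace $R_0$ is invariant under the $E_i$ and contains $1$, so $R_0=R$ by Lemma \ref{lem:sub}. Choose words in the $E_i$ that form a basis of $R$. The same words in the $E_i+sc_iK_i$ form a basis for all but finitely many $s\in\F$. So $R_{t^2c}=R$ for some $t\ne0$. By Lemma \ref{lem:scale}, $\dim R_c=\dim R_{t^2c}$, and thus $R_c=R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:res}]
By Proposition \ref{prop:image}, $V$ and $V[c]$ have the same submodules.
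\end{proof}

\section{Extensions}

For a $\U$-module $X$ of type 1, let $X^\inv$ be the largest submodule contained in the weight space $X_0$. The algebra $\U$ acts trivially on $X^\inv$, and $(X/X^\inv)^\inv=0$.

Let $Z$ have type 1, and let $c,c'$ have supports in one independent set $J$. For $v=(v_l)\in Z^n$, define operators $e_l$ on $M(v)=Z\oplus\F m$ by
\[
e_l|_Z=E_l+c'_lK_l,\qquad e_lm=c_lm+v_l .
\]
Define linear maps $\partial^0:Z\to Z^n$ and $\partial^1:Z^n\to Z^{n(n-1)}$ by
\[
\partial^0z=\bigl((E_l+c'_lK_l-c_l)z\bigr)_{l},\qquad \partial^1v=\bigl(S_{ij}(e_i,e_j)m\bigr)_{i\ne j}.
\]
Their matrix entries are polynomials in $c,c'$. The space $M(v)$ is a $U^+$-module exactly when $\partial^1v=0$, and it is a split extension exactly when $v\in\im\partial^0$. Thus
\begin{equation}\label{eq:ext}
\Ext^1_{U^+}(\F_c,Z[c'])=\ker\partial^1/\im\partial^0 .
\end{equation}
When $c=c'=0$ we call the elements of $\ker\partial^1$ \emph{cocycles} for $Z$, and those of $\im\partial^0$ \emph{coboundaries}. A cocycle has \emph{weight} $\lambda$ if $v_l\in Z_{\lambda+\alpha_l}$ for all $l$. Every cocycle is a sum of cocycles that have weights, because the Serre relations are homogeneous.

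\begin{lemma}\label{lem:cocycle}
If $Z^\inv=0$, then every cocycle $v$ of weight $\lambda\ne0$ is a coboundary.
\end{lemma}

\begin{proof}
If $\lambda$ has nonzero level, then $v=0$ by Lemma \ref{lem:level}. Otherwise choose $i$ with $\lambda_i<0$. Since $Z=E_iZ\oplus\ker F_i$, we may subtract a coboundary of weight $\lambda$ and assume $F_iv_i=0$. We show that then $v=0$.

The span $Z'$ of the vectors $E_i^rv_i$ $(r\ge0)$ is zero or a string of center $0$ for the $i$-grading. Choose a complement $Z''$ in $Z$ that is invariant under $E_i,F_i,K_i$. Give $m$ the degree $\lambda_i$. Then $M'=\F m\oplus Z'$ is a string for $e_i$. Its center $b$ is $\lambda_i$ if $v_i=0$ and $-1$ otherwise, so $b<0$. Now raise all degrees in $M'$ by $-b$. In the new grading, $M(v)=M'\oplus Z''$ is balanced. Let $F$ be its operator from Lemma \ref{lem:sl2}(i).

Let $j\ne i$. Let $y:M'\to Z''$ and $y':M'\to M'$ be the blocks of $e_j$, extended by zero on $Z''$. As $e_i$ is block diagonal, $S_{ij}(e_i,y)=S_{ij}(e_i,y')=0$. In the new grading, $y$ has degree $A_{ij}+b$ and $y'$ has degree $A_{ij}$. By Lemma \ref{lem:sl2}, $y=0$ and $y'$ commutes with $F$. So $e_jM'$ is an $F$-invariant subspace of $M'$. Every nonzero subspace of this kind contains $m$, whereas $e_jM'\subseteq Z$. Hence $e_jM'=0$.

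It follows that $v_j=0$ and $E_jZ'=0$ for all $j\ne i$. By Lemma \ref{lem:sub}, $Z'$ is a $\U$-submodule. By (R2), each of its weights $\mu$ has $\mu_j=0$ for $j\ne i$, and then $\mu=0$ by Lemma \ref{lem:level}. So $Z'\subseteq Z^\inv=0$, and $v_i=0$.
\end{proof}

\begin{proposition}\label{prop:vanish}
Every $\U$-module $X$ of type 1 embeds in a $\U$-module $Y$ of type 1 with the following property. If $J$ is independent, $c$ has support $J$, and $N$ is a triangular $U^+$-module with support $J$, then
\[
\Ext^1_{U^+}\bigl(\F_c,\,(Y/Y^\inv)\otimes N\bigr)=0 .
\]
\end{proposition}

\begin{proof}
Let $C$ be the space of cocycles of weight $0$ for $X$. Put $Y=X\oplus C$, with $C$ in weight $0$, and set $E_lv=v_l\in X$ for $v\in C$. Then $Y$ is a $\Z^n$-graded $U^+$-module. It is balanced for each $i$, since it agrees with $X$ in all nonzero degrees. By Lemmas \ref{lem:extend} and \ref{lem:sub}, $Y$ is a $\U$-module of type 1 containing $X$.

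Put $Z=Y/Y^\inv$. The map $X\to Z$ is bijective on each weight space of nonzero weight. A cocycle of weight $0$ has its entries in the weights $\alpha_l$, and its equations lie in the weights $(1-A_{ij})\alpha_i+\alpha_j$. These are all nonzero; the last one has $i$th coordinate $2-A_{ij}$. So a cocycle of weight $0$ for $Z$ is the image of some $v\in C$. It is then the coboundary of the class of $v\in Y$. By Lemma \ref{lem:cocycle}, the group (\ref{eq:ext}) now vanishes for $c=c'=0$. That is,
\[
\rank\partial^0+\rank\partial^1=n\dim Z .
\]

Let $c,c'$ have support $J$. At the parameters $(sc,sc')$ the left side is at most $n\dim Z$, because $\partial^1\partial^0=0$. For all but finitely many $s\in\F$, each rank is at least its value at $s=0$. So $\Ext^1_{U^+}(\F_{t^2c},Z[t^2c'])=0$ for some $t\ne0$. Applying Lemma \ref{lem:scale} to $Z$ and to the trivial module gives $\Ext^1_{U^+}(\F_c,Z[c'])=0$. Finally, $Z\otimes N$ has a chain of submodules whose successive quotients have the form $Z[c']$.
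\end{proof}

\section{The proof of Theorem \ref{thm:all}}

By a \emph{pair} we mean a $\U\otimes U^+$-module $P$ that has type 1 over $\U$ and is triangular over $U^+$. We write $x_i$ for the action of $1\otimes e_i$, and $P^x$ for the $U^+$-module defined by the $x_i$. The pair is \emph{regular} if $P^x$ is regular. By Lemma \ref{lem:cop}, formula (\ref{eq:main}) defines a second $U^+$-module structure on $P$, which we denote by $\Phi(P)$.

We view a triangular $U^+$-module $N$ as a pair with trivial action of $\U$, so that $\Phi(N)=N$. If $V$ has type 1 and $P$ is a pair, then $V\otimes P$ is a pair, with $\U$ acting through $\Delta$ and $x_i$ acting on $P$. We have $\Phi(V\otimes P)=V\otimes\Phi(P)$. Since $\F$ is algebraically closed, the irreducible pairs are the $V\otimes\F_c$ with $V$ irreducible. As $V[c]$ and $c$ have the same support, the same supports occur among the composition factors of $\Phi(P)$ and of $P^x$. In particular, $P$ is regular if and only if $\Phi(P)$ is.

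Let $R$ be the image of $\U$ in $\End P$. The left $R$-modules $R$ and $R^*=\Hom_\F(R,\F)$ have type 1. There are morphisms of pairs
\begin{equation}\label{eq:cover}
R\otimes P^x\twoheadrightarrow P\hookrightarrow\Hom_\F(R,P)=R^*\otimes P^x,
\end{equation}
given by $r\otimes w\mapsto rw$ and $w\mapsto(r\mapsto rw)$.

For $V$ of type 1, let $V^\vee$ be the dual module defined by the inverse of the antipode. It has type 1. The canonical maps $\ev:V\otimes V^\vee\to\F$ and $\coev:\F\to V^\vee\otimes V$ are $\U$-linear, and
\begin{equation}\label{eq:zigzag}
(\ev\otimes1_V)(1_V\otimes\coev)=1_V .
\end{equation}

\begin{lemma}\label{lem:full}
Let $P,P'$ be regular pairs.
\begin{enumerate}
\item[(i)] Every $U^+$-linear map $f:\Phi(P)\to\Phi(P')$ is a morphism of pairs.
\item[(ii)] Every submodule of $\Phi(P)$ is a subpair of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (\ref{eq:cover}) we may assume $P=V\otimes N$ and $P'=V'\otimes N'$, with $N,N'$ triangular and regular. Put $X=V^\vee\otimes V'$ and $Z=X/X^\inv$. Consider the $U^+$-linear map
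\[
g=(1\otimes f)(\coev\otimes1):N\to X\otimes N'.
\]
Let $\F_{c'}$ be a composition factor of $N'$. By Proposition \ref{prop:image}, a one-dimensional submodule of $Z[c']$ would be a $\U$-submodule, and so would lie in $Z^\inv=0$. Hence $Z\otimes N'$ has no one-dimensional submodule, and $\Hom_{U^+}(N,Z\otimes N')=0$. So $g$ takes values in $X^\inv\otimes N'$. On that space, as on $N$, the algebra $\U$ acts trivially and $e_i=x_i$. Thus $g$ is a morphism of pairs. By (\ref{eq:zigzag}), so is $f=(\ev\otimes1)(1\otimes g)$.

(ii) Let $S\ne0$ be a submodule and $S'\subseteq S$ an irreducible submodule. By Theorem \ref{thm:res}, $\Phi$ takes a composition series of $P$ to a composition series. So $S'\cong\Phi(Q)$ for some irreducible regular pair $Q$. By (i), $S'$ is a subpair. Now apply induction on dimension to $S/S'\subseteq\Phi(P/S')$.
\end{proof}

Call a $U^+$-module \emph{good} if it is isomorphic to $\Phi(P)$ for a regular pair $P$. Regular triangular modules are good. Direct sums of good modules are good, as is $V\otimes M$ for $V$ of type 1 and $M$ good. By Lemma \ref{lem:full}(ii), submodules and quotients of good modules are good. In particular, a sum of two good submodules is good.

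\begin{lemma}\label{lem:codim}
Let $M$ have independent support $J$, and let $M'$ be a good submodule of codimension one. Then $M$ is good.
\end{lemma}

\begin{proof}
Write $M/M'=\F_c$. By (\ref{eq:cover}), $M'$ embeds in $X\otimes N$, where $X$ has type 1 and $N$ is triangular with support $J$. Take $Y\supseteq X$ as in Proposition \ref{prop:vanish}. Pushing out along $M'\hookrightarrow Y\otimes N$ embeds $M$ in an extension
\[
0\to Y\otimes N\to M_1\to\F_c\to0 .
\]
By Proposition \ref{prop:vanish}, this extension splits modulo $Y^\inv\otimes N$. So $M_1=(Y\otimes N)+T$, where the submodule $T$ is an extension of $\F_c$ by $Y^\inv\otimes N$. The module $T$ is triangular and regular. Both $T$ and $Y\otimes N$ are therefore good, and so are $M_1$ and $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
We show by induction on dimension that every regular module $M$ is good. By Lemma \ref{lem:fitting} we may assume that $M\ne0$ has a support $J$, which is then independent. By Theorem \ref{thm:irr} there is a surjection $\pi:M\to V\otimes\F_c$ with $V\ne0$ of type 1. Its kernel $M'$ is good by induction.

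Let $M_2\subseteq V^\vee\otimes M$ be the preimage under $1\otimes\pi$ of the one-dimensional submodule $\coev(\F)\otimes\F_c$. Then $M_2$ has support $J$ and contains the good module $V^\vee\otimes M'$ with codimension one. By Lemma \ref{lem:codim}, $M_2$ is good. Hence the image $M''$ of $\ev\otimes1:V\otimes M_2\to M$ is good. By (\ref{eq:zigzag}) we have $\pi(M'')=V\otimes\F_c$. So $M=M'+M''$ is good.

This proves existence, and with Lemma \ref{lem:full}(i) it proves the equivalence of categories. Finally, consider any $\U$-module structure on $M$ as in the theorem. By Lemma \ref{lem:cop} the $x_i$ satisfy the Serre relations. So we have a pair $P$ with $\Phi(P)=M$, and $P$ is regular because $M$ is. Given two such structures, Lemma \ref{lem:full}(i) applied to the identity map shows that they coincide.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $A$ have type $A_1^{(1)}$. By Lemma \ref{lem:extend} there is an irreducible $\U$-module $V$ with basis $v_\pm$ of weights $\pm(1,-1)$ such that $E_1v_-=v_+$ and $E_2v_+=(q-q^{-1})^2v_-$. The vector $v_+-(q-q^{-1})v_-$ is an eigenvector of both $E_1+K_1$ and $E_2+K_2$, with eigenvalue $q^{-1}$. So $V[(1,1)]$ is triangular. It has two decompositions (\ref{eq:main}): one with the given action and $x_i=1$, and one with the trivial action and $x_i=e_i$. Thus Theorem \ref{thm:all} fails without regularity, and Theorem \ref{thm:res} fails without independence.
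\end{remark}

\section{Modules for the Borel subalgebra}

\begin{theorem}\label{thm:borel}
Let $A$ be of any affine type.
\begin{enumerate}
\item[(i)] Let $M$ be any $U^{\ge0}$-module. There is exactly one way to choose a type 1 action of $\U$ on $M$ and a commuting triangular action $e_i\mapsto x_i$, $k_i\mapsto z_i$ of $U^{\ge0}$ so that the original action is
\[
e_i=E_i+K_ix_i,\qquad k_i=K_iz_i\qquad(i\in I).
\]
\item[(ii)] These formulas give an equivalence from the category of $\U\otimes U^{\ge0}$-modules that have type 1 over $\U$ and are triangular over $U^{\ge0}$ to the category of all $U^{\ge0}$-modules.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Each $e_i$ is conjugate to $q_i^2e_i$, hence nilpotent. So as a $U^+$-module $M$ has empty support and is regular. Theorem \ref{thm:all} gives uniqueness, and it provides operators $E_j,F_j,K_j,x_j$. The module defined by the $x_j$ also has empty support, so the $x_j$ are strictly triangular in some basis.

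Fix $i$. The operators
\[
q_i^{-A_{ij}}k_iE_jk_i^{-1},\qquad q_i^{A_{ij}}k_iF_jk_i^{-1},\qquad k_iK_jk_i^{-1},\qquad q_i^{-A_{ij}}k_ix_jk_i^{-1}
\]
also satisfy the conditions of Theorem \ref{thm:all}, because $q_i^{-A_{ij}}k_ie_jk_i^{-1}=e_j$. So they equal $E_j,F_j,K_j,x_j$. It follows that the operators $z_i=K_i^{-1}k_i$ commute with $\U$ and with each other, and that $z_ix_jz_i^{-1}=q_i^{A_{ij}}x_j$. Thus the $x_i,z_i$ define an action of $U^{\ge0}$. On a composition factor of this action, the common kernel of the $x_j$ is a nonzero submodule. So the $x_j$ vanish there, and the factor has dimension one.

(ii) By Lemma \ref{lem:cop} the formulas always define an action of $U^{\ge0}$, and by (i) every action arises. A $U^{\ge0}$-linear map commutes with $\U$ and the $x_i$ by Lemma \ref{lem:full}(i), and hence with $z_i=K_i^{-1}k_i$.
\end{proof}

\begin{remark}
The irreducible objects of the first category in (ii) are the irreducible $\U$-modules of type 1, with $x_i=0$ and with arbitrary nonzero scalars $z_i$. Up to a rescaling of the generators, Theorem \ref{thm:borel} restricts on these objects to the bijection of Benkart--Terwilliger \cite{bt} and Bowman \cite{bowman}, now in every characteristic.
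\end{remark}

\end{document}
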